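\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Spectral gap and attraction for degenerate fronts]{Spectral gap and domains of attraction of traveling fronts for reaction diffusion-degenerate Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

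\begin{abstract}
We prove that every traveling front of a Fisher-KPP equation with degenerate diffusion has a spectral gap in an exponentially weighted $L^2$-space, and we identify the spectral bound for each choice of the exponents. This removes the restriction on the speed in a theorem of Leyva and Plaza. When the diffusion vanishes linearly, the result includes the sharp front. For the nonlinear equation we give a necessary and sufficient condition on the initial datum for convergence to each front, smooth or sharp. Smooth fronts attract arbitrarily large perturbations exponentially fast, and the largest spectral gap is the optimal decay exponent.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions $0\le u\le 1$ of
\begin{equation}\label{RD}
u_t=(D(u)u_x)_x+f(u),\qquad x\in\R,\ t>0,
\end{equation}
where the diffusion coefficient vanishes at $u=0$. We assume throughout that, for some $m>0$,
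\begin{equation}\label{hypD}
D\in C^2((0,1]),\quad C^{-1}u^m\le D(u)\le Cu^m,\quad |D^{(j)}(u)|\le Cu^{m-j}\ \ (j=1,2).
\end{equation}
Examples are the porous medium laws $D=u^m$ and, with $m=1$, all coefficients such that
\begin{equation}\label{hypD1}
D\in C^2([0,1]),\qquad D(0)=0<D'(0),\qquad D>0\ \text{ on }(0,1].
\end{equation}
The reaction $f\in C^2([0,1])$ satisfies
\begin{equation}\label{hypf}
f(0)=f(1)=0,\qquad f>0\ \text{ on }(0,1),\qquad r:=f'(0)>0>f'(1).
\end{equation}

Such equations describe populations whose motility is caused by crowding. There is a speed $c_*>0$ such that a monotone front $\varphi(x-ct)$ joining $1$ to $0$ exists exactly when $c\ge c_*$ \cite{SM,GK}. For $c>c_*$ the front is \emph{smooth} and positive. For $c=c_*$ it is \emph{sharp}, that is, it vanishes on a half-line.

Leyva and Plaza \cite{LP} studied the linearization
\[
\cL u=(D(\varphi)u)_{xx}+cu_x+f'(\varphi)u
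\]
under \eqref{hypD1} and the further hypothesis $D'>0$. Their main theorem states that $\sigma(\cL)\subset\{\Re\lambda\le0\}$ in some space $L^2(e^{2ax}dx)$ provided that
\begin{equation}\label{LPcond}
c>\max\Big\{c_*,\ \frac{f'(0)\sqrt{D(1)}}{\sqrt{f'(0)-f'(1)}}\Big\}.
\end{equation}
They left open the existence of a spectral gap and the nonlinear stability of the fronts. Our contributions are the following.
\begin{itemize}
\item[-] We remove \eqref{LPcond} by allowing different exponents at the two ends of the line. We obtain a spectral gap, and its exact size, for all smooth fronts and, under \eqref{hypD1}, for the sharp one.
\item[-] For every $c\ge c_*$ we determine all initial data whose solutions converge to the front. No smallness, monotonicity or continuity of the data is assumed.
\item[-] For smooth fronts we prove nonlinear exponential stability at every rate below the gap, and we show that the largest gap cannot be exceeded.
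\end{itemize}

To state the results, let
\[
\mu=\frac rc,\qquad P(k)=D(1)k^2-ck+f'(1),\qquad P_0=\min P=f'(1)-\frac{c^2}{4D(1)}.
\]
For $a,b\in\R$, let $\omega=\omega_{a,b}$ equal $e^{ax}$ for $x\ge0$ and $e^{bx}$ for $x\le0$. We regard $\cL$ as an operator in $X=\{u:\omega u\in L^2(\R;\mathbb C)\}$ with domain $\cD(\cL)=\{u\in X:\cL u\in X\}$, derivatives being taken in the sense of distributions.

\begin{theorem}[spectrum]\label{thmspec}
Suppose that $c>c_*$, or that $c=c_*$ and \eqref{hypD1} holds. There is a self-adjoint operator $\cA\le0$, depending only on the front, such that $0\in\sigma(\cA)$ if and only if $c=c_*$,
\[
\gamma_c:=-\sup\big(\sigma(\cA)\setminus\{0\}\big)\in(0,-P_0],
\]
and the following holds for all $a,b\in\R$. The number $s=\max\{r-ca,P(b)\}$ belongs to $\sigma(\cL)$, and
\[
\sigma(\cL)\cap\{\Re\lambda>s\}=\sigma(\cA)\cap(s,\infty)
\]
consists of isolated, algebraically simple eigenvalues. In particular:
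\begin{itemize}
\item[(i)] if $c>c_*$, then $\max\Re\sigma(\cL)=\max\{r-ca,\,P(b),\,-\gamma_c\}$;
\item[(ii)] if $c=c_*$ and $s<0$, then $0$ is a simple eigenvalue with eigenfunction $\varphi_x$, and $\max\Re(\sigma(\cL)\setminus\{0\})=\max\{s,-\gamma_c\}$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $P(0)<0$, each of these fronts has a spectral gap for the weight $\max\{1,e^{ax}\}$ with any $a>\mu$. The largest gap is $\gamma_c$, and it is attained when $b=c/(2D(1))$ and $a$ is large. If one insists on $a=b$, a smooth front is spectrally stable for some $a$ if and only if $P(\mu)\le0$. This is the second inequality in \eqref{LPcond}, with equality allowed. The threshold of \cite{LP} is therefore exact for a single exponent, but it does not indicate an instability of the slower fronts.
\end{remark}

For a measurable datum $0\le u_0\le1$, let $u$ be the solution of \eqref{RD} and let $v(x,t)=u(x+ct,t)$.

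\begin{theorem}[domains of attraction]\label{thmbasin}
\
\begin{itemize}
\item[(i)] Let $c>c_*$. Then $v(\cdot,t)\to\varphi$ locally uniformly as $t\to\infty$ if and only if
\begin{equation}\label{tail}
\lim_{y\to+\infty}\ \frac{\int_y^\infty u_0\,dx}{\int_y^\infty\varphi\,dx}=1 .
\end{equation}
\item[(ii)] Let $c=c_*$. Then $v(\cdot,t)$ converges locally uniformly to some translate of $\varphi$ if and only if
\begin{equation}\label{tailsharp}
0<\int_\R e^{\mu x}u_0(x)\,dx<\infty .
\end{equation}
\item[(iii)] In both cases the convergence is uniform on $\{x\ge-ct\}$. It is uniform on $\R$ if and only if, in addition,
\begin{equation}\label{left}
\liminf_{y\to-\infty}\int_\R e^{-|x-y|}u_0(x)\,dx>0 .
\end{equation}
\end{itemize}
\end{theorem}

We measure rates of convergence in the norm
\[
\|z\|_{a,b}=\sup_{y\in\R}\int_y^{y+1}\omega_{a,b}\,|z|\,dx,
\]
which is finite for all $z\in X$ and also whenever $\omega z$ is bounded.

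\begin{theorem}[optimal rate]\label{thmrate}
Let $c>c_*$, $a>\mu$, $P(b)<0$ and $0<\gamma<\min\{ca-r,-P(b),\gamma_c\}$.
\begin{itemize}
\item[(i)] If $\|u_0-\varphi\|_{a,b}<\infty$ and \eqref{left} holds, then $\|v(t)-\varphi\|_{a,b}\le Ce^{-\gamma t}$. When $b\le0$, the norm $\|v(t)-\varphi\|_{L^\infty}$ also decays exponentially. If $\|u_0-\varphi\|_{\mu,0}$ is small enough, then $C=C_0\|u_0-\varphi\|_{a,b}$ with $C_0$ independent of $u_0$.
\item[(ii)] Suppose that \eqref{tail} holds and that $u_0-\varphi\not\equiv0$ does not change sign. Then for every $\gamma'>\gamma_c$ there is $R$ such that $e^{\gamma't}\|v(t)-\varphi\|_{L^1(-R,R)}\to\infty$.
\end{itemize}
\end{theorem}

The closest result after \cite{LP} is due to Dalibard, Lopez-Ruiz and Perrin \cite{DLP}. They take $D=mu^m$ and $f=u(1-u^m)$, with $c>1>c_*$ fixed and $m$ large. They prove a spectral gap and nonlinear stability in a doubly exponential weight, for data lying between two nearby translates of the front. That weight is the function $\varrho$ of section \ref{secproblem}, and the symmetrization behind it already appears in \cite{LP}. Weighted $L^1$ stability of non-critical fronts in a porous medium model with delay was studied in \cite{HJMY}. Degenerate Nagumo fronts are treated in \cite{LLP,FHLP}.

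For porous medium diffusion, convergence to the sharp front is known for data vanishing on a right half-line \cite{Bi,DQZ,Ga,XJMY}. Kamin and Rosenau \cite{KR} and D\'{\i}az and Kamin \cite{DK} reach exponentially decaying data in the special case $f(u)=u-\int_0^uD$, which has an exact weighted conservation law and an $L^1$ contraction. Theorem \ref{thmbasin} is a degenerate counterpart of Bramson's description of domains of attraction for linear diffusion \cite{Br}. We know of no earlier necessary and sufficient condition for general equations \eqref{RD}.

Several of our tools are borrowed. Weights with two exponents go back to Sattinger \cite{Sa}, and comparison with a slowly shifted front to Fife and McLeod \cite{FM}. Section \ref{secsharp} uses the shape defect function of An, Henderson and Ryzhik \cite{AHR}. No result of \cite{LP} is used in the proofs.

\subsection*{Plan of the paper}
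Section \ref{secstructure} describes the profiles. Section \ref{secproblem} introduces $\cA$, and section \ref{secspec} proves Theorem \ref{thmspec}. Section \ref{secnonlin} contains estimates for the nonlinear equation at all speeds. Smooth fronts are treated in section \ref{secsmooth} and the sharp front in section \ref{secsharp}. Positive constants $C$ and $\delta$ may change from line to line, and $A\asymp B$ means $C^{-1}B\le A\le CB$.

\section{Structure of the degenerate fronts}\label{secstructure}

Set $\Phi(u)=\int_0^uD$, $g=Df$ and $\beta=\min\{1,m\}$. Then $D$ is $\beta$-H\"older on $[0,1]$, $g\in C^1([0,1])$ and $|g'|\le CD$. The profile solves $\Phi(\varphi)_{xx}+c\varphi_x+f(\varphi)=0$. The substitution $D(\varphi)\varphi_x=-p(\varphi)$ gives
\begin{equation}\label{phase}
p'=c-g/p,\qquad p>0\ \text{ on }(0,1),\qquad p(0)=p(1)=0 .
\end{equation}
This is also the equation for the fronts of $u_t=u_{xx}+g(u)$, with $g'(0)=0$, and the following is classical.

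\begin{proposition}[\cite{AW,SM,GK}]
There is $c_*>0$ such that \eqref{phase} is solvable if and only if $c\ge c_*$. The solution is unique, and $p(u)/(1-u)$ has a finite positive limit as $u\to1$. As $u\to0$, the quotient $p(u)/u$ tends to $c$ if $c=c_*$, and to $0$ if $c>c_*$.
\end{proposition}

We write $d=D(\varphi)$, $q=f'(\varphi)$ and $I=\{\varphi>0\}$. The sharp front is normalized by $I=(-\infty,0)$. As $x\to-\infty$, the functions $1-\varphi$, $\varphi_x$ and $\varphi_{xx}$ decay exponentially. Hence $d\to D(1)$, $q\to f'(1)$ and $d_x,d_{xx}\to0$ there.

\begin{lemma}[asymptotic behavior]\label{lemprofile}
\
\begin{itemize}
\item[(i)] If $c>c_*$, then $I=\R$. As $x\to+\infty$, $e^{\mu x}\varphi$ has a finite positive limit, $\varphi_x/\varphi\to-\mu$, and $d+|d_x|+|d_{xx}|+|q-r|=O(e^{-\beta\mu x})$.
\item[(ii)] If $c=c_*$ and \eqref{hypD1} holds, then $\varphi_x$ is Lipschitz on $[-1,0)$ with $\varphi_x(0^-)<0$. On this interval $d\asymp|x|$, $c+d_x=O(|x|)$ and $d_{xx}=O(1)$.
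\end{itemize}
\end{lemma}

\begin{proof}
(i) For small $u$, the inequality $p\ge2g/c$ implies $p'\ge c/2>2g'/c$. If it held at points accumulating at $0$, it would hold on a right neighborhood of $0$, contradicting $p/u\to0$. So $|\varphi_x|\le C\varphi$, and $I=\R$.

The function $y=\varphi_x+f(\varphi)/c$ satisfies
\[
d\,y_x=-cy-D'(\varphi)\varphi_x^2+dq\varphi_x/c=-cy+O(\varphi^{m+1}).
\]
Thus $Y=y/\varphi^{m+1}$ obeys $d\,Y_x=-(c+o(1))Y+O(1)$, and it stays bounded as $x\to+\infty$. This gives $\varphi_x/\varphi=-\mu+O(\varphi^\beta)$ and $y_x=O(\varphi)$, hence $\varphi_{xx}=O(\varphi)$. The assertions now follow from \eqref{hypD}.

(ii) Here $p'=c+O(u)$ and $p=cu+O(u^2)$. Hence $p/D$ has a bounded derivative near $0$ and tends to $c/D'(0)$. It remains to use $\varphi_x=-(p/D)(\varphi)$ and $d_x=D'(\varphi)\varphi_x$.
\end{proof}

\section{The stability problem}\label{secproblem}

In this section and the next, \eqref{hypD1} is assumed whenever $c=c_*$.

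\subsection{The basic energy identity}
We have $\cL u=J[u]_x+qu$, with flux $J[u]=(du)_x+cu$. The operator $\cL$ is closed and densely defined, and $J[u]$ is continuous on $\R$ for $u\in\cD(\cL)$. On $I$ we put
\[
\varrho=d\,\exp\int_{-1}^x\frac{c}{d},\qquad\text{so that}\qquad \frac{\varrho_x}{\varrho}=\frac{c+d_x}{d},\qquad J[u]=\frac d\varrho\,(\varrho u)_x .
\]
If $c=c_*$, then $\varrho$ is Lipschitz and bounded away from zero on $[-1,0)$.

Let $\alpha>0$ be a $C^2$ weight on a subinterval of $I$, and let $k=\alpha_x/\alpha$. Define
\[
B_\alpha=c+d_x-2dk,\qquad V_\alpha=dk^2-(c+d_x)k+q+\tfrac12d_{xx}.
\]
For $w=\alpha u$, a direct computation gives
\begin{equation}\label{conj}
\alpha\cL u=(dw_x)_x+B_\alpha w_x+\big(V_\alpha+\tfrac12(B_\alpha)_x\big)w .
\end{equation}
If $\chi$ is real and $\chi w$ has bounded support and vanishes at the endpoints, integration by parts yields
\begin{equation}\label{energy}
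\Re\int\chi^2\alpha^2\,\bar u\,\cL u=-\int d\,|(\chi w)_x|^2+\int\big(V_\alpha\chi^2-B_\alpha\chi\chi_x+d\chi_x^2\big)|w|^2 .
\end{equation}
We use two weights.
\begin{itemize}
\item[-] For $\alpha=\omega$ and $|x|$ large, $B_\alpha$ is bounded. The potential $V_\alpha$ tends to $P(b)$ at $-\infty$ and to $r-ca$ at $+\infty$.
\item[-] For $\alpha=\sqrt\varrho$ we have $B_\alpha=0$, and $V_\alpha$ equals $V:=q+\frac12d_{xx}-(c+d_x)^2/(4d)$. This tends to $P_0$ at $-\infty$. It tends to $-\infty$ at $+\infty$ if $c>c_*$, and it is bounded near $0^-$ if $c=c_*$.
\end{itemize}
We denote by $\chi_n$ smooth cutoffs equal to $1$ on $[-n,n]$, supported in $[-2n,2n]$, with $j$-th derivatives of size $O(n^{-j})$.

\begin{remark}
In \cite{LP} the domain of $\cL$ is a weighted $H^2$ space. That realization is not closed, because $d\to0$. For $c>c_*$ its closure is our operator. Indeed, \eqref{energy} shows that $\sqrt d\,w_x$ is square integrable near infinity when $u\in\cD(\cL)$, so $\chi_nu\to u$ in the graph norm.
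\end{remark}

\subsection{The self-adjoint realization}
Consider the form
\[
\mathfrak a[w]=\int_I\big(d|w_x|^2-V|w|^2\big)dx
\]
on all $w\in L^2(I)\cap H^1_{\rm loc}(I)$ for which both terms are integrable. It is closed and bounded below, and functions of bounded support form a core. Let $-\cA$ be the associated self-adjoint operator. Let $\cL_0=\varrho^{-1/2}\cA\varrho^{1/2}$, which is self-adjoint in $\cH=L^2(I,\varrho\,dx)$.

\begin{lemma}\label{lemA}
\
\begin{itemize}
\item[(i)] $\cD(\cL_0)$ consists of the $u\in\cH$ with $\cL u\in\cH$ on $I$ and, if $c=c_*$, with $J[u](0^-)=0$. In the latter case $u$ is bounded near $0$.
\item[(ii)] $P_0\in\sigma(\cA)$, and $\sigma(\cA)\cap(P_0,\infty)$ consists of isolated eigenvalues.
\item[(iii)] $\cA\le0$. Moreover $0\in\sigma(\cA)$ if and only if $c=c_*$, and then $\ker\cL_0$ is spanned by $\varphi_x$.
\end{itemize}
In particular $0<\gamma_c\le-P_0$.
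\end{lemma}

\begin{proof}
(i) Let $u,\cL u\in\cH$ and $w=\sqrt\varrho\,u$. Identity \eqref{energy} with the cutoffs $\chi_n$ shows that the integrals in $\mathfrak a[w]$ converge at the infinite ends, so no condition arises there.

Now let $c=c_*$. Since $d\asymp|x|$, every $\tilde w$ in the form domain satisfies
\begin{equation}\label{logest}
|\tilde w(x)|\le C\,\big|\log|x|\big|^{1/2}\qquad\text{near }0^-,
\end{equation}
with $C$ controlled by the form norm. We have $J[u]=J[u](0^-)+O(|x|^{1/2})$ and $(\varrho u)_x=\varrho J[u]/d$. If $J[u](0^-)\neq0$, then $|w_x|\asymp1/|x|$ and $\mathfrak a[w]=\infty$. Otherwise $w$ is bounded and $w_x=O(|x|^{-1/2})$. Then $\mathfrak a[w]$ is finite, and the boundary term $dw_x\tilde w$ vanishes at $0$ by \eqref{logest}.

(ii) The functions $\chi_n(x+n^2)$, once normalized, form a Weyl sequence for $P_0$. The form domain embeds compactly in $L^2$ of any bounded part of $I$; near $0^-$ this follows from \eqref{logest}. The function $(V-P_0)_+$ is bounded and tends to zero at the infinite ends, so it is form compact. Hence there is no essential spectrum above $P_0$.

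(iii) Since $\cL\varphi_x=0$ on $I$, the function $w_0=-\sqrt\varrho\,\varphi_x>0$ solves $(dw_{0,x})_x+Vw_0=0$. Thus $\mathfrak a[w]=\int dw_0^2\,|(w/w_0)_x|^2$ for $w$ of bounded support. When $c=c_*$ there is no boundary term at $0$, by \eqref{logest} and because $w_0$ is Lipschitz and positive up to $0^-$. By density $\mathfrak a\ge0$, and by Fatou's lemma $\mathfrak a[w]=0$ forces $w$ to be a multiple of $w_0$.

If $c=c_*$, then $\varphi_x\in\cD(\cL_0)$ by (i). If $c>c_*$, then $\varrho_x/\varrho\to+\infty$ as $x\to+\infty$, so $w_0\notin L^2$. In that case $0$ is not an eigenvalue, and $0\notin\sigma(\cA)$ by (ii).
\end{proof}

\section{The spectrum in exponentially weighted spaces}\label{secspec}

Fix $\lambda$ with $\Re\lambda>s$. Since $s\ge P_0$, there are $R,\delta>0$ such that $\Re\lambda-V_\alpha\ge\delta$ on $I\cap\{|x|\ge R\}$ for both weights $\alpha$.

\begin{lemma}\label{lemends}
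Let $E=(-\infty,-R)$ or, if $c>c_*$, $E=(R,\infty)$. Let $\alpha\in\{\omega,\sqrt\varrho\}$ and $\alpha F\in L^2(E)$. Then $(\lambda-\cL)u=F$ has exactly one solution with $\alpha u\in L^2(E)$ and a prescribed value at the finite endpoint. If $\alpha F\in L^2(E)$ for both weights, the two solutions coincide.
\end{lemma}

\begin{proof}
After subtracting a function of bounded support, we may take the prescribed value to be zero. If $F=0$, then \eqref{energy} gives $\delta\|\chi_n\alpha u\|^2\le Cn^{-1}\|\alpha u\|^2$ in $L^2(E)$, so $u=0$.

By \eqref{energy} with $\chi=1$, the Dirichlet problem on $E\cap(-n,n)$ has a unique solution $u_n$, and $\|\alpha u_n\|\le\delta^{-1}\|\alpha F\|$. A subsequence converges locally to a solution on $E$. The functions $u_n$ do not depend on the weight, which proves the last assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{thmspec}}
Elements of $\cH$ are extended by zero outside $I$.

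\emph{Step 1: for $F\in X\cap\cH$, the equations $(\lambda-\cL)u=F$ and $(\lambda-\cL_0)u=F$ have the same solutions.} At the infinite ends of $I$ this is Lemma \ref{lemends}. It remains to examine $x\ge0$ when $c=c_*$.

A solution $u\in\cD(\cL)$ is a multiple of $e^{(\lambda-r)x/c}$ for $x>0$. It vanishes there, because $\Re\lambda>r-ca$. Continuity of the flux then gives $J[u](0^-)=0$. Conversely, if $u\in\cD(\cL_0)$, then $du$ and $J[u]$ vanish at $0^-$, so the extension by zero solves the equation on $\R$.

\emph{Step 2: for $F\in X$ there is $u_1\in\cD(\cL)$ with $F-(\lambda-\cL)u_1\in X\cap\cH$.} On each half-line $E$, take the solution given by Lemma \ref{lemends} with $\alpha=\omega$, and cut it off near the finite endpoint. If $c=c_*$, also set
\[
u_1(x)=\frac1c\int_x^\infty e^{(\lambda-r)(x-\xi)/c}F(\xi)\,d\xi\qquad(x>0).
\]
This solves the equation for $x>0$, and $\omega u_1\in L^2(0,\infty)$ by Young's inequality. To the left of $0$, continue it by $c\,u_1(0^+)\varrho^{-1}\int_{-1}^x\varrho/d$, multiplied by a cutoff equal to $1$ near $0$. The continuation is $O(|\log|x||)$, and its flux near $0^-$ is the constant $cu_1(0^+)$. Hence $du_1$ and $J[u_1]$ are continuous at $0$. In all cases the remainder is an $L^2$ function with bounded support in $\bar I$.

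\emph{Step 3: conclusion.} If $\lambda\notin\sigma(\cA)$, Steps 1 and 2 show that $\lambda-\cL$ is bijective. As $\cL$ is closed, $\lambda\notin\sigma(\cL)$.

If $\lambda\in\sigma(\cA)$, then $\lambda$ is an isolated eigenvalue of $\cL_0$, and $\ker(\lambda-\cL)=\ker(\lambda-\cL_0)$. By Lemma \ref{lemends} this kernel is spanned by one function $e\in X\cap\cH$. Since $\cL_0$ is self-adjoint, Step 1 shows that an element of $X\cap\cH$ is in the range of $\lambda-\cL$ exactly when it is orthogonal to $e$ in $\cH$. With Step 2 this gives $X=\mathbb Ce\oplus\operatorname{ran}(\lambda-\cL)$. So $\lambda$ is algebraically simple.

Finally, by \eqref{conj}, the functions $\omega^{-1}\chi_n(x-n^2)$ and $\omega^{-1}\chi_n(x+n^2)$ give Weyl sequences for $r-ca$ and $P(b)$ respectively. Hence $s\in\sigma(\cL)$. The remaining statements follow from Lemma \ref{lemA}. \qed

\section{Estimates for the nonlinear equation}\label{secnonlin}

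From now on we assume only \eqref{hypD} and \eqref{hypf}.

\subsection{Weak solutions}
We use the standard construction of bounded weak solutions of $u_t=\Phi(u)_{xx}+f(u)$; see \cite{Va}. The solution is the limit in $C([0,T];L^1_{\rm loc})$ of classical solutions whose data have bounded derivatives and take values in compact subsets of $(0,1)$.

Let $\tilde u$ be another solution, or a function with values in $[0,1]$ such that $\tilde u_t,\Phi(\tilde u)_{xx}\in L^1_{\rm loc}$. Put $S=\tilde u_t-\Phi(\tilde u)_{xx}-f(\tilde u)$ and
\[
\bar d=\int_0^1D\big(\tilde u+\tau(u-\tilde u)\big)d\tau,\qquad \bar q=\int_0^1f'\big(\tilde u+\tau(u-\tilde u)\big)d\tau .
\]
If $\pm S\ge0$, then $z=(\pm(u-\tilde u))_+$ satisfies, in distributions,
\begin{equation}\label{kato}
z_t\le(\bar dz)_{xx}+\bar qz-|S|\,1_{\{z>0\}} .
\end{equation}
For classical $u$ this is Kato's inequality. It passes to the limit, with Fatou's lemma used for the last term.

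Testing \eqref{kato} gives, for each $\nu>0$, uniformly in $y$, and in either the fixed or the moving frame,
\begin{equation}\label{crude}
\int z(x,t)\sech\nu(x-y)\,dx\le e^{C(t-t_0)}\int z(x,t_0)\sech\nu(x-y)\,dx .
\end{equation}
This contains the comparison principle and continuous dependence. Taking $\nu$ large, we see that $\|z\|_{a,b}$, $\int\omega z$ and $\int e^{\mu x}z$ grow at most by a factor $Ce^{C(t-t_0)}$. For $z=u$ the reverse of \eqref{crude} also holds, with $e^{-C(t-t_0)}$.

Next let $\chi=\sech(x-y)$. For classical solutions, multiplying the equation by $\chi\Phi(u)$ gives $\int_t^{t+1}\!\int\chi\Phi(u)_x^2\le C$. Multiplying it by $\chi\Phi(u)_t$ gives $\frac{d}{dt}\int\chi\Phi(u)_x^2\le C+C\int\chi\Phi(u)_x^2$. Hence $\int\chi\Phi(u)_x^2\le C_\tau$ for $t\ge\tau>0$. Since $|u_1-u_2|^{m+1}\le C|\Phi(u_1)-\Phi(u_2)|$, all solutions are uniformly H\"older in $x$ for $t\ge\tau$. By the equation they are then uniformly H\"older in $t$ as well.

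Consequently there is $\theta\in(0,1)$ such that, if $z$ is a solution or the positive part of a difference of solutions,
\begin{equation}\label{interp}
z(x,t)\le C_\tau\Big(\int_x^{x+1}z(\xi,t)\,d\xi\Big)^\theta\qquad(t\ge\tau).
\end{equation}
We fix $\kappa=\beta\theta\mu$, which is smaller than $\beta\mu$. By an \emph{$\omega$-limit} of $v$ we mean a locally uniform limit $U$ of $v(\cdot,\cdot+t_n)$ with $t_n\to\infty$. Every such sequence has a convergent subsequence, and $U$ solves the equation in the moving frame for all $t\in\R$.

\subsection{Behind the front}

\begin{lemma}[hair-trigger effect]\label{lemhair}
Given $\delta,\ep,L>0$, there is $T$ with the following property. If $t_0\ge1$ and $u(x_0,t_0)\ge\delta$, then $u\ge1-\ep$ for $|x-x_0|\le L$ and $t\ge t_0+T$.
\end{lemma}

\begin{proof}
We have $u(\cdot,t_0)\ge\delta/2$ on $[x_0-l,x_0+l]$, where $l=l(\delta)>0$. Define $\tilde u$ by $\Phi(\tilde u)=\ep_0\cos^2(\pi(x-x_0)/2l)$ on this interval and by zero outside it. Since $f/\Phi\to\infty$ at $0$, for small $\ep_0$ we have $\tilde u\le\delta/2$ and
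\[
\Phi(\tilde u)_{xx}\ge-(\pi/l)^2\Phi(\tilde u)\ge-f(\tilde u).
\]
The solution with datum $\tilde u$ therefore increases in time. It converges locally uniformly to a steady state $U\not\equiv0$. The function $\Phi(U)$ is bounded and concave, hence constant, so $U\equiv1$. The lemma follows by comparison.
\end{proof}

\begin{corollary}\label{corhair}
\
\begin{itemize}
\item[(i)] Suppose that $\liminf_{t\to\infty}\int_y^{y+1}v\,dx>0$ for some $y$. Then for each $\ep>0$ there is $L$ such that $v\ge1-\ep$ on $[-ct,-L]$ for all large $t$.
\item[(ii)] If $u_0\not\equiv0$, then $\int_0^1(1-u)\,dx$ decays exponentially in time.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The lemma gives $u(y+ct_0,t)\ge1-\ep$ for all large $t_0$ and $t\ge t_0+T$. One more application covers the remaining bounded interval.

(ii) Iterating the lemma, we get $u\ge1/2$ on $|x|\le\delta t$ for large $t$. In this region $f(u)\ge\delta_0(1-u)$ with $\delta_0>0$. So $E=\int(1-u)\sech\nu x\,dx$ satisfies $E'\le(C\nu^2-\delta_0)E+C_\nu e^{-\nu\delta t}$, and we take $\nu$ small.
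\end{proof}

\subsection{Ahead of the front}
The following bound will be central:
\begin{equation}\label{B}
\sup_{t\ge0,\ y\in\R}\ e^{\mu y}\int_y^{y+1}v(x,t)\,dx<\infty .
\end{equation}
By \eqref{interp}, it implies $v^\beta\le Ce^{-\kappa x}$ for $t\ge1$.

Let $M(y,t)=\int_{|x-y|<\pi/2}u(x,t)\cos(x-y)\,dx$. Two integrations by parts produce nonnegative boundary terms, and therefore
\begin{equation}\label{growth}
M_t\ge\int_{|x-y|<\pi/2}\big(f(u)-\Phi(u)\big)\cos(x-y)\,dx\ge\Big(r-C\sup_{|x-y|<2}u^\beta\Big)M .
\end{equation}

\begin{lemma}\label{lemnec}
Let $c\ge c_*$, and suppose that $v(\cdot,t)\to\varphi$ locally uniformly. Then \eqref{B} and Theorem \ref{thmbasin}(iii) hold.
\end{lemma}

\begin{proof}
We first claim that for each $\ep>0$ there is $L$ such that $v\le\ep$ for $x\ge L$ and $t\ge1$. Choose $x_1$ with $\varphi(x_1)<1/2$. Suppose that $u(x,t)>\ep$ with $x-ct$ large. Lemma \ref{lemhair} gives $u(x,t')\ge1/2$ at the later time $t'=(x-x_1)/c$. This says that $v(x_1,t')\ge1/2$, which is false for large $t'$. The claim follows.

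Take $\ep$ small and put $t_y=(y-L-2)/c$. By \eqref{growth}, $M_t\ge rM/2$ for $1\le t\le t_y$. Since $M\le2$, we get $M(y,t)\le Ce^{-\mu(y-ct)/2}$ for $t\ge1$. Then \eqref{interp} gives $v^\beta\le Ce^{-\kappa x/2}$.

Inserting this in \eqref{growth} yields $M_t\ge(r-Ce^{-\kappa(y-ct)/2})M$. The correction has a bounded integral over $[1,t_y]$, so $M(y,t)\le Ce^{-\mu(y-ct)}$ for $t\ge1$. On $[0,1]$ we use $M_t\ge-CM$. This proves \eqref{B}.

The claim and Corollary \ref{corhair}(i) give uniform convergence on $\{x\ge-ct\}$. Suppose that \eqref{left} holds. By the reverse of \eqref{crude}, every $y\le0$ is within a fixed distance of a point where $u(\cdot,1)\ge\delta$. Lemma \ref{lemhair} then gives $u\to1$ uniformly on $(-\infty,0]$. If \eqref{left} fails, \eqref{crude} and \eqref{interp} give $\liminf_{x\to-\infty}u(x,t)=0$ for every $t>0$, and the convergence is not uniform.
\end{proof}

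\section{Nonlinear stability of the smooth fronts}\label{secsmooth}

In this section $c>c_*$. The formal adjoint of $\cL$ is $\cL^*\psi=d\psi_{xx}-c\psi_x+q\psi$, and $\cL^*(\varrho u)=\varrho\cL u$. If $\psi>0$ and $k=\psi_x/\psi$, then
\[
\cL^*\psi/\psi=\cR[k]:=d(k_x+k^2)-ck+q .
\]

\subsection{Choice of the weights}

\begin{lemma}\label{lemweight}
There are positive functions $\psi\in C^2(\R)$ with $|\psi_x|+|\psi_{xx}|\le C\psi$ of each of the following two kinds:
\begin{itemize}
\item[(i)] $\psi\asymp\omega_{a,b}$ and $\cL^*\psi\le-\gamma\psi$, for any $a,b,\gamma$ as in Theorem \ref{thmrate};
\item[(ii)] $\psi\asymp\omega_{\mu,0}$ and $\cL^*\psi\le-\delta e^{-\kappa x_+}\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\gamma<\gamma'<\min\{ca-r,-P(b),\gamma_c\}$. Since $\cA\le-\gamma_c$, the equation $(dw_x)_x+(V+\gamma')w=0$ is disconjugate on $\R$. It therefore has a positive solution $w$ \cite[Ch.~XI, \S6]{Ha}. The logarithmic derivative $k_0$ of $\sqrt\varrho\,w$ solves $\cR[k_0]=-\gamma'$ on $\R$.

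Choose numbers $k_\pm$ with
\[
r+\gamma<ck_+<r+\gamma',\qquad -\gamma'<P(k_-)<-\gamma,\qquad P'(k_-)>0 .
\]
If $k_0\le k_+$ near $+\infty$, or $k_0\ge k_-$ near $-\infty$, the equation gives $k_{0,x}\le-\delta(1+k_0^2)$ on a half-line. This forces blow-up and is impossible. So there are $x_+$ arbitrarily large and $x_-$ arbitrarily negative with $k_0(x_+)>k_+$ and $k_0(x_-)<k_-$.

Define a smooth function $k_1$ outside $(x_-,x_+)$ as follows. On $[x_+,\infty)$ it passes monotonically from $k_+$ to $a$, and on $(-\infty,x_-]$ from $b$ to $k_-$. Each transition takes place on an interval of length $L$, with derivative $O(1/L)$. We have $r-ck<-\gamma$ on $[k_+,a]$ and $P<-\gamma$ on $[b,k_-]$. Hence $\cR[k_1]\le-\gamma$ when $L$ and $|x_\pm|$ are large.

Let $\chi=1$ on $[x_-,x_+]$, and let $\chi$ fall monotonically to zero on two adjacent intervals. Take them so short that $k_0-k_1$ keeps its sign on each. Then $\chi_x(k_0-k_1)\le0$. For $k=\chi k_0+(1-\chi)k_1$, convexity gives
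\[
\cR[k]\le\chi\cR[k_0]+(1-\chi)\cR[k_1]+d\chi_x(k_0-k_1)\le-\gamma .
\]
We take $\psi=\exp\int_0^xk$.

(ii) Repeat the construction with $b=0$ and $0<\gamma<\gamma'<\min\{-P(0),\gamma_c\}$, but put $k_1=\mu+e^{-\kappa x}$ for $x\ge x_+$. For large $x_+$ we have $k_1<k_+$ there, and
\[
\cR[k_1]=-ce^{-\kappa x}+O(e^{-\beta\mu x})\le-\tfrac c2e^{-\kappa x}. \qedhere
\]
\end{proof}

\subsection{One-sided contraction}

\begin{lemma}\label{lemcontr}
Let $z=(v-\varphi)_+$ or $z=(\varphi-v)_+$, and let $a,b,\gamma$ be as in Theorem \ref{thmrate}. There are $\ep,C>0$, independent of the solution, such that:
\begin{itemize}
\item[(i)] if $z\le\ep$ on $\R\times[t_0,t_1]$, then $\|z(t_1)\|_{a,b}\le Ce^{-\gamma(t_1-t_0)}\|z(t_0)\|_{a,b}$;
\item[(ii)] if $\|z(0)\|_{\mu,0}\le\ep$, then $\|z(t)\|_{\mu,0}\le C\|z(0)\|_{\mu,0}$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{lemweight} and $0<\nu\le1$. We test \eqref{kato}, written in the moving frame, with
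\[
\Psi=\psi(x)\,\chi(x+ct-y),\qquad \chi(\xi)=\sech\nu\xi .
\]
This is legitimate when the initial norm is finite, since by \eqref{crude} the norm stays bounded on bounded time intervals. The time derivative of $\chi$ cancels against the drift. Where $z>0$ we have $|\bar d-d|+|\bar q-q|\le Cz^\beta$. Hence
\begin{equation}\label{master}
\frac{d}{dt}\int z\Psi\le\int\Big(\frac{\cL^*\psi}{\psi}+Cz^\beta+C\nu d\Big)z\Psi .
\end{equation}
For fixed $\nu$, the quantity $\sup_y\int z\Psi$ is equivalent to the norm in question.

For (i), use the first weight with a slightly larger $\gamma$, and take $\ep$ and $\nu$ small.

For (ii), use the second weight and write $N(t)=\|z(t)\|_{\mu,0}$. We have $d\le Ce^{-\kappa x_+}$. For $t\ge1$, \eqref{interp} gives $z^\beta\le CN^{\beta\theta}e^{-\kappa x_+}$. So for small $\nu$ there is $\ep_1>0$ such that the right side of \eqref{master} is nonpositive whenever $N\le\ep_1$. Thus $N\le\ep_1$ on $[1,T]$ implies $N\le C_1N(1)$ on $[1,T]$, where $C_1\ge1$.

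By \eqref{crude}, $N$ grows by at most a factor $C_2$ in unit time. If $C_1C_2N(1)\le\ep_1$, induction on integer $T$ gives $N\le C_1N(1)$ on $[1,\infty)$. Since $N\le C_2N(0)$ on $[0,1]$, (ii) follows.
\end{proof}

\subsection{Transport of the tail}
Assume \eqref{B}. In the fixed frame, put $W=e^{-rt}(u(x,t)-\varphi(x-ct))$. Then
\begin{equation}\label{W}
W_t=(\bar dW)_{xx}+(\bar q-r)W,\qquad \int_y^{y+1}|W|\,dx\le Ce^{-\mu y},
\end{equation}
and for $t\ge1$
\begin{equation}\label{Wcoef}
0<\bar d\le Ce^{-\kappa(x-ct)},\qquad |\bar q-r|\le Ce^{-\kappa(x-ct)} .
\end{equation}

For $\zeta\in C_c^\infty(\R)$ let $\Gamma_\zeta(y,t)=e^{\mu y}\int W(x,t)\zeta(x-y)\,dx$. For fixed $t$,
\begin{equation}\label{equiv}
\lim_{y\to\infty}e^{\mu y}\int_y^\infty W(x,t)\,dx=0\quad\Longleftrightarrow\quad\lim_{y\to\infty}\Gamma_\zeta(y,t)=0\ \text{ for all }\zeta .
\end{equation}
The implication from left to right is an integration by parts. For the converse, note that the nonnegative measures $e^{\mu y}u(x+y,t)\,dx$ then converge vaguely to a multiple of $e^{-\mu x}dx$. By \eqref{B} they are tight on $[0,\infty)$, so their masses on this half-line converge. At $t=0$, the left side of \eqref{equiv} is condition \eqref{tail}.

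For each $t\in(0,1]$, \eqref{B} and \eqref{interp} show that $\bar d$ and $\bar q-r$ tend to zero as $x\to\infty$. By \eqref{W} and dominated convergence in time, $\Gamma_\zeta(y,1)-\Gamma_\zeta(y,0)\to0$ as $y\to\infty$. Thus, under \eqref{B}, condition \eqref{tail} holds if and only if the two properties in \eqref{equiv} hold at $t=1$.

The next lemma turns this weak information on the tail into a strong bound.

\begin{lemma}\label{lemstrong}
Assume \eqref{tail} and \eqref{B}. There is $C$ such that, for all $y\ge0$ and all $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $|\zeta|\le1$,
\[
\limsup_{T\to\infty}\Big|\int\big(v(x,T)-\varphi(x)\big)\zeta(x-y)\,dx\Big|\le Ce^{-(\mu+\kappa)y}.
\]
\end{lemma}

\begin{proof}
We argue by duality. Put $Y=y+cT$ and take $l\in[1,2]$. On $[Y-l,Y+l]\times[1,T]$ the coefficient $\bar d$ is positive and H\"older continuous. So the backward problem
\[
\psi_t+\bar d\,\psi_{xx}=0,\qquad \psi(Y\pm l,t)=0,\qquad \psi(x,T)=\zeta(x-Y)
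\]
has a classical solution. Comparison with $1$ and with the affine functions $2(l\pm(x-Y))$ gives $|\psi|\le1$ and $|\psi_x(Y\pm l,t)|\le2$. Moreover $\frac{d}{dt}\int\psi_x^2=2\int\bar d\,\psi_{xx}^2\ge0$, so $\|\psi_x(\cdot,1)\|_{L^2}\le\|\zeta'\|_{L^2}$.

The function $\bar dW$ is continuous. We may therefore test \eqref{W} with $\psi$, extended by zero and mollified in $x$, and pass to the limit. The result is
\[
\begin{aligned}
\Big|\int W(x,T)\zeta(x-Y)\,dx\Big|\le{}&\Big|\int W(x,1)\psi(x,1)\,dx\Big|+2\sum_\pm\int_1^T(\bar d\,|W|)(Y\pm l,t)\,dt\\
&+\int_1^T\!\!\int_{Y-2}^{Y+2}|\bar q-r|\,|W|\,dx\,dt .
\end{aligned}
\]
Integrating by parts, we bound the first term on the right by
\[
2\|\zeta'\|_{L^2}\sup_{|x-Y|\le2}\Big|\int_x^\infty W(\xi,1)\,d\xi\Big|,
\]
which is $o(e^{-\mu Y})$ by \eqref{equiv}. Now average over $l\in[1,2]$. By \eqref{W} and \eqref{Wcoef}, the other terms contribute at most
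\[
Ce^{-\mu Y}\int_1^Te^{-\kappa(Y-ct)}dt\le Ce^{-\mu Y}e^{-\kappa y}.
\]
Multiplying by $e^{rT}=e^{\mu(Y-y)}$ completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{thmbasin}(i)}
Suppose first that $v\to\varphi$ locally uniformly. Then \eqref{B} holds by Lemma \ref{lemnec}. By \eqref{W} and \eqref{Wcoef},
\[
|\Gamma_\zeta(y+cT,T)-\Gamma_\zeta(y+cT,1)|\le C_\zeta e^{-\kappa y}.
\]
Also $\Gamma_\zeta(y+cT,T)=e^{\mu y}\int(v(x,T)-\varphi(x))\zeta(x-y)\,dx$ tends to zero as $T\to\infty$. Letting $T\to\infty$ and then $y\to\infty$, we obtain the right side of \eqref{equiv} at $t=1$. Hence \eqref{tail} holds.

Conversely, assume \eqref{tail}. Then $\int_y^{y+1}u_0\le Ce^{-\mu y}$ for all $y$. Treating $x\le-h/2$ and $x\ge-h/2$ separately, we find
\[
\|(u_0(\cdot+h)-\varphi)_+\|_{\mu,0}\le C\big(1-\varphi(1-h/2)\big)+Ce^{-\mu h/2}\longrightarrow0\qquad(h\to\infty).
\]
Lemma \ref{lemcontr}(ii), applied to $v(\cdot+h,t)$ with $h$ large, gives \eqref{B}.

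Let $U$ be an $\omega$-limit of $v$, and put $a=\mu+\kappa$. Lemma \ref{lemstrong} gives $\sup_t\|U(t)-\varphi\|_{a,0}<\infty$. For large $y$ it also gives the hypothesis of Corollary \ref{corhair}(i). Hence $U\to1$ as $x\to-\infty$, and $U\to0$ as $x\to+\infty$, both uniformly in $t$.

For $h\ge0$ let
\[
z_h^\pm(x,t)=\big(\pm(U(x\pm h,t)-\varphi(x))\big)_+,\qquad n^\pm(h)=\sup_{\R^2}z_h^\pm .
\]
The functions $n^\pm$ are continuous and tend to zero as $h\to\infty$. Since $\varphi$ decreases, $z_h^\pm(x,t)\le|U-\varphi|(x\pm h,t)$, so $\|z_h^\pm(t)\|_{a,0}$ is bounded in $t$.

If $n^\pm(h)\le\ep$, then Lemma \ref{lemcontr}(i) with $t_0\to-\infty$ gives $z_h^\pm\equiv0$. So $n^\pm$ takes no value in $(0,\ep]$, and by continuity it vanishes identically. At $h=0$ this says that $U\equiv\varphi$. As $U$ was arbitrary, $v\to\varphi$ locally uniformly. \qed

\subsection*{Proof of Theorem \ref{thmrate}}
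(i) Since $a>\mu$, condition \eqref{tail} holds. By Theorem \ref{thmbasin}(i) and Lemma \ref{lemnec}, there is $t_0$ such that $|v-\varphi|\le\ep$ for $t\ge t_0$. We use \eqref{crude} up to time $t_0$ and Lemma \ref{lemcontr}(i) afterwards. If $\|u_0-\varphi\|_{\mu,0}$ is small, Lemma \ref{lemcontr}(ii) and \eqref{interp} allow $t_0=1$. When $b\le0$ we have $\omega\ge1$, and \eqref{interp} gives $\|v(t)-\varphi\|_{L^\infty}\le Ce^{-\theta\gamma t}$.

(ii) By comparison, $v-\varphi$ keeps its sign. So $z=|v-\varphi|$ solves $z_t=(\bar dz)_{xx}+cz_x+\bar qz$. Let $\psi>0$ be the principal Dirichlet eigenfunction of $\cL^*$ on $(-R,R)$, with eigenvalue $-\gamma_R$. Functions of bounded support are a core of $\mathfrak a$, so $\gamma_R\to\gamma_c$ as $R\to\infty$. Fix $R$ such that $\gamma_R<\gamma'$ and $z(\cdot,0)\not\equiv0$ on $(-R,R)$.

Extended by zero, $\Psi=\psi^{1+\ep}$ belongs to $W^{2,1}(\R)$. On $[-R,R]$ we have $\bar d\ge\delta$ and $|\psi_{xx}|\le C(\psi+|\psi_x|)$. Let $e(t)=\sup_{[-R,R]}(|\bar d-d|+|\bar q-q|)$. Then
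\[
\begin{aligned}
\bar d\,\Psi_{xx}-c\Psi_x+\bar q\Psi&\ge-(\gamma_R+C\ep+Ce)\Psi-Ce\,\psi^\ep|\psi_x|+\ep\delta\,\psi^{\ep-1}\psi_x^2\\
&\ge-\big(\gamma_R+C\ep+C_\ep e(t)\big)\Psi .
\end{aligned}
\]
Consequently $\frac{d}{dt}\int z\Psi\ge-(\gamma_R+C\ep+C_\ep e(t))\int z\Psi$. By Theorem \ref{thmbasin}(i), $e(t)\to0$. The claim follows on taking $\ep$ small. \qed

\section{The domain of attraction of the sharp front}\label{secsharp}

Now $c=c_*$ and $\omega=\omega_{\mu,0}$. The translation eigenvalue rules out the weights of Lemma \ref{lemweight}, so we let the front shift. Put
\[
N_h(t)=\int\big(v(x,t)-\varphi(x-h)\big)_+\,\omega(x)\,dx .
\]

\subsection{Upper bound}
The essential point of the next lemma is that the shift is \emph{linear} in the size of the perturbation.

\begin{lemma}\label{lemupper}
There are $\ep_0,C_0>0$ such that, if $n=N_0(t_0)\le\ep_0$ for some $t_0\ge1$, then $N_{C_0n}(t)\to0$ as $t\to\infty$.
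\end{lemma}

\begin{proof}
Take a smooth $k\ge0$ with $k=0$ for $x\le-2$ and $k=\mu+e^{-\kappa x}$ for $x\ge-1$. Then $\psi=\exp\int_0^xk$ is nondecreasing and $\psi\asymp\omega$. The function $\cR[k]$ is continuous, equals $-ce^{-\kappa x}$ for $x\ge0$, and tends to $f'(1)$ at $-\infty$. Hence there is a compact interval $K\subset(-\infty,0)$ such that
\[
\cR[k]\le-2\delta e^{-\kappa x_+}+C_1\,1_K .
\]

Let $z(x,t)=(v(x+h(t),t)-\varphi(x))_+$. Here $h=0$ on $[t_0,t_0+1]$, and afterwards $h$ solves
\[
h'(t)=\frac{C_1}{\min_K|\varphi_x|}\ \max_{x\in K}z(x,t).
\]
The right side is a bounded continuous function of $(h,t)$, so a global solution exists. We apply \eqref{kato} to $\tilde u=\varphi(x-ct-h(t))$, for which $S=h'|\varphi_x|\ge0$. This gives
\begin{equation}\label{zsharp}
z_t\le(\bar dz)_{xx}+(c+h')z_x+\bar qz-h'|\varphi_x|\,1_{\{z>0\}} .
\end{equation}
For $t\ge t_0+1$ the last term is at most $-C_1z1_K$.

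Test \eqref{zsharp} with $\Psi=\psi(x)\chi(x+ct+h(t)-y)$, where either $\chi\equiv1$ or $\chi(\xi)=1+\tanh\nu\xi$. All integrals are finite by \eqref{crude}. The term $-h'\psi_x\chi$ has a favorable sign. As in \eqref{master}, for $t\ge t_0+1$ we get
\[
\frac{d}{dt}\int z\Psi\le\int\big(-2\delta e^{-\kappa x_+}+Cz^\beta+C\nu d\big)z\Psi .
\]
Fix $\nu$ small. By \eqref{interp} there is $\ep_1>0$ such that, while $\int z\psi\le\ep_1$,
\begin{equation}\label{dissip}
\frac{d}{dt}\int z\Psi\le-\delta\int e^{-\kappa x_+}z\Psi .
\end{equation}
In any case $\int z\psi$ grows by at most a fixed factor in unit time, and it is at most $Cn$ on $[t_0,t_0+1]$. For small $\ep_0$, induction on unit steps shows that \eqref{dissip} holds for all $t\ge t_0+1$.

Choose a compact interval $K'\subset(-\infty,0)$ containing $K$ in its interior. Taking $\chi\equiv1$ in \eqref{dissip} gives $\int_{t_0}^\infty\int_{K'}z\le Cn$. On $K'$ we have $z\in L^\infty_tH^1_x$ and
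\[
(\bar dz)_x=D(\varphi+z)z_x+O(z),\qquad D(\varphi+z)\ge\delta .
\]
So, by \eqref{zsharp}, $z$ is a weak subsolution on $K'$ of a uniformly parabolic linear equation in divergence form with bounded coefficients. The local maximum principle \cite[Ch.~VI]{Li} gives $\max_Kz(\cdot,t)\le C\int_{t-1}^t\int_{K'}z$. Integrating in time, we obtain $h(t)\le C_0n$ for all $t$.

Finally take $\chi=1+\tanh\nu\xi$. Then $\Psi\ge\psi$ for $x\ge y-ct$, while $z\le1-\varphi$ is integrable at $-\infty$. By \eqref{dissip},
\[
\limsup_{t\to\infty}\int z\psi\le\int z\Psi\,\Big|_{t=t_0+1},
\]
and the right side tends to zero as $y\to\infty$. Since $h(t)\le C_0n$, we have $N_{C_0n}(t)\le C\int z\psi\to0$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lemlower}
Suppose that $u_0\not\equiv0$ and that \eqref{B} holds. Then
\[
\int_0^\infty u(x,t)\,dx\ge ct-C\qquad\text{and}\qquad\int_\R e^{\mu x}u_0\,dx<\infty .
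\]
\end{lemma}

\begin{proof}
By comparison we may replace $u_0$ with a small multiple of itself. We may thus assume that $u\le u_1$ for $t\le1$, where $u_1$ is a small constant chosen below.

\emph{Step 1: the shape defect $\Sigma=p(u)+\Phi(u)_x$ is nonnegative for $t\ge1$.} It suffices to treat the classical approximations. Let $F=-\Phi(u)_x$, which solves $F_t=(DF_x)_x+g'F/D$. For a given function $\bar F(u,t)$, the difference $Z=F-\bar F(u,t)$ satisfies
\[
Z_t-(DZ_x)_x=\frac{g'+\bar F_{uu}(F+\bar F)}{D}\,Z-\cN[\bar F],
\]
where
\[
\cN[\bar F]=\bar F_t+f\bar F_u-\frac{g'\bar F+\bar F^2\bar F_{uu}}{D}.
\]
So the maximum principle preserves $Z\le0$ as long as $\cN[\bar F]\ge0$.

On $0<t\le1$ take $\bar F=t^{-1/2}A(u)$, with $A(u)=\frac c4u\,(2-(u/u_1)^m)$. For $u\le u_1$,
\[
\frac{\cN[\bar F]}{\bar F}=-\frac1{2t}+\frac{fA'}{A}-\frac{g'}{D}-\frac{AA''}{tD}\ge-\frac1{2t}-C+\frac{\delta}{t\,u_1^m},
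\]
with $C$ and $\delta$ independent of $u_1$. If $u_1$ is small, this is nonnegative, and also $A\le cu/2\le p$. Since $Z<0$ for small $t$, we get $F\le p(u)$ at $t=1$. Equation \eqref{phase} implies $\cN[p]=0$, so this inequality persists for $t\ge1$.

\emph{Step 2: mass balance.} The function $\ell=f/p$ lies between two positive constants on $(0,1)$. By \eqref{phase}, $G(u)=cu-p(u)$ satisfies $G'=\ell D$. Therefore $f(u)=\ell(u)\Sigma-G(u)_x$.

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $x\le0$ and $\zeta=1$ for $x\ge1$. Since $G(1)=c$, we have for $t\ge1$
\[
\begin{aligned}
\frac{d}{dt}\int u\zeta&=\int\big(\Phi(u)\zeta''+G(u)\zeta'\big)+\int\ell(u)\Sigma\zeta\\
&\ge c-C\int_0^1(1-u)\,dx+\delta E(t),\qquad E(t):=\int_1^\infty\Sigma\,dx .
\end{aligned}
\]
The bound \eqref{B} justifies the integrations at $+\infty$. By Corollary \ref{corhair}(ii), the first assertion of the lemma follows. Since \eqref{B} gives $\int u\zeta\le ct+C$, we also get $\int_1^\infty E(t)\,dt<\infty$.

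\emph{Step 3: $E$ controls the tail.} Fix $t\ge1$ and let $Q(x)=\int_x^\infty p(u)$. For $x\ge1$ we have $E\ge\int_x^\infty\Sigma=Q-\Phi(u)$. Take $L$ large. By \eqref{B}, both $u$ and $Q$ are small for $x\ge ct+L$, uniformly in $t$. In this region $p(u)\asymp u$, so
\[
Q-E\le\Phi(u)\le C(-Q_x)^{m+1}.
\]
Hence $\partial_x(Q-E)^{m/(m+1)}\le-\delta$ wherever $Q>E$. As $Q(ct+L)$ is small, it follows that $Q(ct+L+1)\le E$. In particular $E(t)\ge\delta M(ct+L+3,t)$.

On the other hand, \eqref{B} and \eqref{growth} give $M(y,t)\ge\delta e^{rt}M(y,0)$ for $y\ge ct$. By Step 2,
\[
\int_1^\infty e^{rt}M(ct+L+3,0)\,dt<\infty .
\]
Since $r=\mu c$, this is equivalent to $\int e^{\mu x}u_0\,dx<\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmbasin}(ii) and (iii)}
Part (iii) is Lemma \ref{lemnec}, applied after a translation. If $v$ converges to a translate of $\varphi$, then $u_0\not\equiv0$, and \eqref{B} holds by the same lemma. Lemma \ref{lemlower} then gives \eqref{tailsharp}.

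Conversely, assume \eqref{tailsharp}, and let $\mathcal S=\{h:N_h(t)\to0\}$. By \eqref{crude}, $\int e^{\mu x}v(x,1)\,dx$ is finite. Therefore
\[
\int\big(v(x+h,1)-\varphi(x)\big)_+\omega\,dx\le\int_{-\infty}^{-h/2}(1-\varphi)\,dx+Ce^{-\mu h/2}\longrightarrow0\qquad(h\to\infty).
\]
Lemma \ref{lemupper}, applied to a translate of $v$, shows that $\mathcal S\neq\emptyset$. This in turn implies \eqref{B}.

For $h\in\mathcal S$ we have $\int_0^\infty u\,dx\le ct+h+o(1)$. So $\mathcal S$ is bounded below, by Lemma \ref{lemlower}. It is closed, because $N_h(t)$ is continuous in $h$ uniformly in $t$. After a translation we may assume that $\min\mathcal S=0$. Then every $\omega$-limit $U=\lim v(\cdot,\cdot+t_n)$ satisfies $U\le\varphi$.

Suppose that $U(\cdot,t_0)\not\equiv\varphi$ for some $t_0$, and let $t_1>t_0$. The equation is uniformly parabolic near any point where $U=\varphi>0$. The strong maximum principle therefore gives $U(x,t_1)<\varphi(x)$ for all $x<0$. Since $N_0(t)\to0$, dominated convergence gives, for $\ep>0$,
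\[
\lim_{n\to\infty}N_{-\ep}(t_n+t_1)=\int_{-\infty}^0\big(U(x,t_1)-\varphi(x+\ep)\big)_+dx .
\]
On any compact subset of $(-\infty,0)$ the integrand vanishes for small $\ep$. Elsewhere it is at most $\varphi(x)-\varphi(x+\ep)$, and $\varphi_x\in L^1$. Hence the integral is $o(\ep)$ as $\ep\to0$.

Now apply Lemma \ref{lemupper} to $v(\cdot-\ep,t)$ at a time $t_n+t_1$ with $n$ large. It shows that $\mathcal S$ contains a number $-\ep+o(\ep)<0$, which is a contradiction. So every $\omega$-limit equals $\varphi$, and $v\to\varphi$ locally uniformly. \qed

\section{Discussion}

For smooth fronts the spectral and nonlinear results agree. The single number $\gamma_c$, the bottom of the Rayleigh quotient of $\mathfrak a$, is both the largest spectral gap among the weights $\omega_{a,b}$ and the optimal nonlinear decay exponent. The tail of the datum alone selects the front. For $c>c_*$ it also fixes the position, which is why no phase shift appears in Theorem \ref{thmrate}.

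Two points about the sharp front are not settled here. First, Theorem \ref{thmbasin}(ii) gives convergence but no rate. Second, its $L^2$ spectral gap is proved only under \eqref{hypD1}. For $m\ge2$ the translation mode is not square integrable near the interface, so another function space would be needed. Finally, our arguments use self-adjointness and comparison, and they do not extend directly to systems.

\end{document}
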